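\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\algo}{\texttt{LRACDrawer}}

\title{Quadratic-Area RAC Drawings Using L-shapes:\\ Five Bends Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices. A right-angle-crossing (RAC) drawing of $G$ is a polyline grid drawing in which any two segments that cross are perpendicular. Every RAC drawing of the complete graph $K_n$ has area $\Omega(n^2)$. F\"orster and Kaufmann showed that this area can be attained with eight bends per edge, but not with three. We determine the exact number, by regarding each vertex as an L-shape whose two arms serve two different classes of edges. We prove that: (i) every graph has a RAC drawing with five bends per edge on a $6n\times 6n$ grid, computable in linear time, and (ii) every RAC drawing of $K_n$ with at most four bends per edge has area $\omega(n^2)$.
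\end{abstract}

\section{Introduction}

Let $G$ be a graph with $n$ vertices. A \emph{right-angle-crossing (RAC) drawing} of $G$ places the vertices at grid points and draws the edges as polygonal chains that bend at grid points, so that any two crossing segments are perpendicular. Didimo, Eades, and Liotta~\cite{DEL11} introduced these drawings after experiments indicated that crossings at large angles do little harm to readability~\cite{HEH14}; see~\cite{Didimo20} for a survey. With at most two bends per edge, only graphs with $O(n)$ edges can be drawn~\cite{AFKMT12,Toth23}, whereas three bends suffice for every graph~\cite{DEL11}. Whatever the number of bends, a RAC drawing of $K_n$ has area $\Omega(n^2)$, because all but $O(n)$ edges need a bend and no two bends coincide. A basic question is how many bends per edge are needed to attain this area.

The trade-off between bends and area has been improved several times. The three-bend drawings of Didimo {\em et al.}~\cite{DEL11} have area $O(n^4)$. Di Giacomo {\em et al.}~\cite{DDLM11} obtained area $O(n^3)$ with four bends, and Rahmati and Emami~\cite{RE20} obtained area $O(n^{2.75})$ with six. The strongest results are due to F\"orster and Kaufmann~\cite{FK20}. They achieve area $O(n^3)$ with three bends and area $O(n^2)$ with eight bends. They also show that three bends suffice for quadratic area if the graph is $p$-partite for a constant $p$, but not for $K_n$. Thus the number of bends needed for quadratic area lies between four and eight. To our knowledge, neither bound has been improved since.

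We close this gap with a construction resembling one that Evans, Liotta, and Montecchiani~\cite{ELM16} developed for simultaneous visibility representations of two plane $st$-graphs. They draw each vertex as an \emph{L-shape}, whose horizontal arm serves the edges of one graph and whose vertical arm serves those of the other, and they keep the L-shapes disjoint. They then obtain a RAC drawing by replacing each L-shape with its corner, which is joined to the edges by uncrossed oblique segments. Their graphs are sparse, and they do not study area. We use L-shapes for a single dense graph: one arm of a vertex serves its outgoing edges, and the other serves its incoming edges.

L-shapes turn out to govern both sides of the problem. If they are nested along a diagonal, then every edge can go around them with five bends. Conversely, in a drawing of $K_n$ with four bends and quadratic area, a constant fraction of the vertices would have to look like nested L-shapes on a large scale, and the edges between these vertices could not avoid the arms of the others. This yields the following result.

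\begin{theorem}\label{th:main}
Every graph with $n$ vertices and $m$ edges has a RAC drawing with at most five bends per edge on a $6n\times 6n$ grid, and it can be computed in $O(n+m)$ time. On the other hand, for every constant $C$ and all sufficiently large $n$, no RAC drawing of $K_n$ with at most four bends per edge has area at most $Cn^2$.
\end{theorem}

\noindent We borrow from F\"orster and Kaufmann~\cite{FK20} the use of long primitive grid vectors as crossing directions, and the idea of basing a lower bound on segments with many crossings. Our lower bound is a compactness argument and does not rely on theirs. One of its steps is an elementary variant of Moore's theorem on triods~\cite{Moore28}.

Section~\ref{se:prelim} fixes the terminology. The first part of Theorem~\ref{th:main} is proved in Section~\ref{se:algo}. The second part is proved in Section~\ref{se:lower}, using the description of limits of four-bend drawings given in Section~\ref{se:limit}. Section~\ref{se:final} lists some open problems.

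\section{Preliminaries}\label{se:prelim}

All graphs are simple. Two line segments \emph{cross} if they have positive length, are not parallel, and share a point that is interior to both. A \emph{drawing} maps the vertices to distinct points of $\mathbb Z^2$, and each edge to a simple polygonal chain that joins its end-vertices, contains no other vertex, and has its \emph{bends} in $\mathbb Z^2$. Apart from a common end-vertex, two edges may share only points at which a segment of one crosses a segment of the other. In particular, no two bends coincide. The drawing is \emph{RAC} if any two crossing segments are perpendicular. Its \emph{area} is the area of its axis-parallel bounding box.

We use two published results. The first is the crossing lemma.

\begin{lemma}[\cite{ACNS82,Leighton83}]\label{le:cl}
There is a constant $\gamma>0$ such that every drawing of a graph with $n$ vertices and $m\ge 4n$ edges has at least $\gamma m^3/n^2$ crossings.
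\end{lemma}

\begin{lemma}[\cite{DEL11}]\label{le:straight}
In a RAC drawing with $n\geq 4$ vertices, at most $4n-10$ edges have no bend.
\end{lemma}

A \emph{primitive vector} of a segment between grid points is a shortest nonzero integer vector parallel to it. The segment is an integer multiple of this vector. Perpendicular segments have primitive vectors of equal length. We write $|\cdot|$ for Euclidean length.

\begin{lemma}\label{le:grid}
Let $\sigma$ be a segment of a RAC drawing, let $h$ be its primitive vector, and suppose that $\sigma$ is crossed by $q$ segments. Then $|\sigma|\,|h|\ge q-1$ and $|\sigma|^2\ge q-1$. Moreover, for each vertex $w$, at most one of the $q$ segments is incident to $w$.
\end{lemma}
\begin{proof}
Each of the $q$ segments is perpendicular to $h$ and has its end-points on the grid. Hence it lies on a line $\{p : p\cdot h=i\}$ with $i\in\mathbb Z$. No two of them lie on the same line, since they would overlap. Consecutive lines of this family are at distance $1/|h|$, so $|\sigma|\ge (q-1)/|h|$. The second inequality follows from $|\sigma|\ge|h|$. Finally, only one line of the family can pass through $w$.\qed
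\end{proof}

An $a\times b$ rectangle, in any orientation, contains at most $2(a+1)(b+1)$ grid points. Indeed, the discs of radius $1/2$ around these points have disjoint interiors and lie in an $(a+1)\times(b+1)$ rectangle.

We also need a few standard facts from measure theory: the Lebesgue density theorem, the Radon--Nikodym theorem, and the following two properties of weak convergence~\cite{Billingsley99}. A sequence of measures of bounded mass on a compact metric space has a weakly convergent subsequence. If $\mu_n$ converges weakly to $\mu$, then $\liminf\mu_n(O)\ge\mu(O)$ for every open set $O$.

\section{Drawing Algorithm}\label{se:algo}

This section establishes the upper bound.

\begin{theorem}\label{th:upper}
Every graph with $n$ vertices and $m$ edges has a RAC drawing with at most five bends per edge inside the square $[0,6n]^2$, and it can be computed in $O(n+m)$ time.
\end{theorem}

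Number the vertices $0,\dots,n-1$, and direct each edge from its smaller to its larger end-vertex. Let
\[
k=2n,\qquad h=(k,1),\qquad h^\perp=(-1,k).
\]
Algorithm \algo{} has three steps.

\begin{description}
\item[Step 1:] Place each vertex $w$ at the point $(2w,2w)$. Let $A_w$ be the triangle with this point as apex and with the segment from $(k,2w+1)$ to $(2k-2,2w+1)$ as base. Let $B_w$ be the triangle with the same apex and with the segment from $(2w-1,k)$ to $(2w-1,2k-2)$ as base. These two thin triangles are the horizontal and the vertical arm of the L-shape $\ell_w=A_w\cup B_w$.

\item[Step 2:] For each edge $(u,v)$, let $r=(2v,2u)$, and draw four \emph{middle segments} through the points
\[
\begin{array}{lclcl}
b_1&=&r+h&=&(2v+k,\;2u+1),\\
b_2&=&r+2h&=&(2v+2k,\;2u+2),\\
b_3&=&r+2h+2h^\perp&=&(2v+2k-2,\;2u+2k+2),\\
b_4&=&r+2h^\perp&=&(2v-2,\;2u+2k),\\
b_5&=&r+h^\perp&=&(2v-1,\;2u+k),
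\end{array}
\]
in this order. Note that $b_1$ is on the base of $A_u$ and $b_5$ is on the base of $B_v$.

\item[Step 3:] For each edge $(u,v)$, join $b_1$ to the corner of $\ell_u$ and $b_5$ to the corner of $\ell_v$ by two \emph{end segments}.
\end{description}

Lemma~\ref{le:L} will show that the end segments are not crossed, and Lemma~\ref{le:middle} that the middle segments meet as required.

\begin{lemma}\label{le:L}
The L-shapes are pairwise disjoint, and the two arms of an L-shape share only its corner. The middle segments of an edge meet the L-shapes only at the bends $b_1$ and $b_5$.
\end{lemma}
\begin{proof}
The points of $A_u$ satisfy $2u\le y\le 2u+1$ and $2u\le x\le 2k-2$. The points of $B_v$ satisfy $2v-1\le x\le 2v$ and $2v\le y\le 2k-2$. Hence the horizontal arms are pairwise disjoint, and so are the vertical arms. A point of $A_u\cap B_v$ satisfies $2u\le x\le 2v$ and $2v\le y\le 2u+1$. This forces $u=v$ and $x=2v$, and the only point of $B_v$ with $x=2v$ is its apex.

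Now consider an edge $(u,v)$, so that $v\ge1$. All L-shapes lie in the region $x,y\le 2k-2$. The segment $b_2b_3$ has $x\ge 2k$ and the segment $b_3b_4$ has $y\ge 2k$, so both miss every L-shape. The segment $b_1b_2$ has $x\ge k$, so it misses the vertical arms, on which $x\le k-2$. Its interior has $2u+1<y<2u+2$, so it misses the horizontal arms. Likewise, $b_4b_5$ has $y\ge k$, so it misses the horizontal arms, on which $y\le k-1$. Its interior has $2v-2<x<2v-1$, so it misses the vertical arms.\qed
\end{proof}

\begin{lemma}\label{le:middle}
Middle segments of different edges are either disjoint or cross at a right angle.
\end{lemma}
\begin{proof}
Let $X(p)=p\cdot h$, $Y(p)=p\cdot h^\perp$, and $\kappa=k^2+1$. The four middle segments of an edge $(u,v)$ lie, in order, on the lines
\[
Y=Y(r),\qquad X=X(r)+2\kappa,\qquad Y=Y(r)+2\kappa,\qquad X=X(r),
\]
where $X(r)=2(kv+u)$ and $Y(r)=2(ku-v)$. For two different edges, the values $X(r)$ are distinct and differ by less than $2\kappa$, and the same holds for $Y(r)$. Therefore no two middle segments lie on the same line, and two that meet are perpendicular.

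It remains to show that no bend lies on a middle segment of another edge. For $b_2$, $b_3$, and $b_4$ this is clear, since both the $X$-line and the $Y$-line through such a bend support segments of its own edge. The $Y$-line through $b_1$ also supports a segment of its own edge. The $X$-line through $b_1$ supports no segment, because $X(b_1)=X(r)+\kappa$ is odd, while all the lines listed above have even values. The argument for $b_5$ is symmetric.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:upper}]
The end segments inside one arm join its apex to distinct points of its base, so they share only the apex. By Lemma~\ref{le:L}, an end segment therefore meets other edges only at its vertex, and no edge passes through a vertex. Each edge is a simple chain, since its middle segments run along the boundary of a square. By Lemma~\ref{le:middle}, the drawing is RAC. All vertices and bends have integer coordinates between $0$ and $6n-2$, and each is computed in constant time.\qed
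\end{proof}

\section{Limit Drawings}\label{se:limit}

Throughout this section and the next, we assume for a contradiction that there is a constant $C$ such that, for infinitely many $n$, the graph $K_n$ has a RAC drawing $\Gamma_n$ with at most four bends per edge and area at most $Cn^2$. We first check that these drawings can be scaled into a fixed square.

\begin{lemma}\label{le:box}
There is a constant $L$ such that, after a translation, each $\Gamma_n$ lies in $[0,Ln]^2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:cl}, for some $c>0$ and all large $n$, the drawing $\Gamma_n$ has at least $3cn^4$ crossings. It has fewer than $3n^2$ segments. Repeatedly delete a segment that crosses fewer than $cn^2$ of the remaining ones. Some crossing survives, and by Lemma~\ref{le:grid} its two segments have length $\Omega(n)$. As they are perpendicular, both sides of the bounding box have length $\Omega(n)$. The product of these lengths is at most $Cn^2$, so both are $O(n)$.\qed
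\end{proof}

Ignore the edges without bends; by Lemma~\ref{le:straight} there are $O(n)$ of them. Write every other edge as a sequence $(p_0,\dots,p_5)$, where $p_0$ and $p_5$ are its end-vertices and $p_1,\dots,p_4$ are its bends in order. If the edge has fewer than four bends, repeat one of them. This sequence and its reverse are the two \emph{arcs} of the edge.

Let $Z=([0,L]^2)^6$, and call its elements \emph{routes}. The \emph{segments} of an arc or a route $z$ are $s_i(z)=p_{i-1}p_i$, for $1\le i\le5$. A segment of length zero is \emph{null}. Scaling an arc of $\Gamma_n$ by $1/n$ gives a route, and we say that the arc lies in a subset of $Z$ if this route does.

Let $\mu_n$ give mass $1/n^2$ to each scaled arc of $\Gamma_n$, and let $\nu_n$ give mass $1/n$ to each scaled vertex. We pass to a subsequence along which $\mu_n$ and $\nu_n$ converge weakly to probability measures $\mu$ and $\nu$. Let $S$ be the support of $\mu$. From now on $n$ ranges over this subsequence, and ``almost every route'' refers to $\mu$. The limit has the following properties.

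\begin{itemize}
\item[{\bf m1.}] The measure $\mu$ is invariant under reversing routes.
\item[{\bf m2.}] The pair $(p_0,p_5)$ has distribution $\nu\times\nu$. This is because all but $O(n)$ ordered pairs of vertices are the ends of exactly one arc.
\item[{\bf m3.}] For $1\le i\le4$, almost no route has $p_i$ in a given set of Lebesgue measure zero. Indeed, a grid point is the point $p_i$ of at most two arcs, so the routes with $p_i$ in an open axis-parallel square of side $a$ have measure at most $2a^2$.
\item[{\bf m4.}] If $O\subseteq Z$ is open and $\mu(O)>0$, then for all large $n$ at least $\mu(O)n^2/4$ edges of $\Gamma_n$ have an arc in $O$.
\end{itemize}

A route $z$ in a Borel set $E\subseteq Z$ is \emph{typical for} $E$ if $\mu(N\cap E)>0$ for every neighborhood $N$ of $z$. Almost every route of $E$ is typical for $E$.

A \emph{turn} of a route $z$ is a pair $i<j$ such that $s_i(z)$ and $s_j(z)$ are non-null and not parallel, and all segments between them are null. Its \emph{corner} is the point $p_i=p_{j-1}$. An \emph{arm} is a non-null segment $s_1(z)$ with $z\in S$. Its \emph{origin} is $p_0$, and its \emph{direction} is the unit vector pointing from $p_0$ to $p_1$. The rest of this section is devoted to the following description of the limit.

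\begin{theorem}\label{th:structure}
No segment of a route in $S$ crosses an arm. Moreover, there is a countable set $D$ of unit vectors such that almost every route satisfies these conditions:
\begin{itemize}
\item[{\bf c1.}] It has exactly one turn, and the two segments of the turn are perpendicular.
\item[{\bf c2.}] Its segments $s_1$ and $s_5$ are not null.
\item[{\bf c3.}] The direction of $s_1$ belongs to $D$.
\end{itemize}
\end{theorem}

We call a segment of a route in $S$ \emph{crossed} if it crosses a segment of some route in $S$.

\begin{lemma}\label{le:crossed}
Let $z,z'\in S$, and suppose that $s_i(z)$ crosses $s_j(z')$. Then:
\begin{enumerate}
\item[(a)] the two segments are perpendicular;
\item[(b)] $i\notin\{1,5\}$;
\item[(c)] there are $c>0$ and a neighborhood $N$ of $z$ such that, for all large $n$, the $i$-th segment of every arc in $N$ has a primitive vector of length at least $cn$.
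\end{enumerate}
Furthermore, the vectors $p_i-p_{i-1}$ of all crossed segments form a countable set.
\end{lemma}
\begin{proof}
Choose open neighborhoods $N$ of $z$ and $N'$ of $z'$ such that the $i$-th segment of every route in $N$ crosses the $j$-th segment of every route in $N'$. By {\bf m4}, for large $n$ both contain arcs of $\Omega(n^2)$ edges. Let $\tau$ be the $j$-th segment of an arc in $N'$. The $i$-th segments of all arcs in $N$ cross $\tau$, so they are perpendicular to it. As $N$ and $N'$ can be taken arbitrarily small, this proves (a). By Lemma~\ref{le:grid}, at most $n$ of these $\Omega(n^2)$ segments are incident to a vertex, which proves (b). Since $|\tau|=O(n)$, the same lemma shows that the primitive vector of $\tau$ has length at least $cn$ for some $c>0$. The $i$-th segments share a primitive vector of the same length, which proves (c).

Keep $c$ fixed, and shrink $N$ until the vectors $p_i-p_{i-1}$ of any two routes in $N$ differ by less than $c$. For the arcs of $\Gamma_n$ in $N$, these vectors are integer multiples of one vector of length at least $cn$, and they differ by less than $cn$. Hence they are all equal. Every route in $N\cap S$ is a limit of scaled arcs, so $p_i-p_{i-1}$ is constant on $N\cap S$. Countably many such neighborhoods cover all routes whose $i$-th segment is crossed, and the last statement follows.\qed
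\end{proof}

\begin{lemma}\label{le:turn}
For almost every route, the two segments of each turn are crossed and are perpendicular to each other. In particular, neither of them is $s_1$ or $s_5$.
\end{lemma}
\begin{proof}
Fix $i<j$, and let $T$ be the set of routes in $S$ that have the turn $(i,j)$. Fix a countable base of open sets of $Z$. For each basic set $N$, the corners of the routes in $N\cap T$ form a set $P_N$, which is a countable union of compact sets. By the Lebesgue density theorem and {\bf m3}, almost every $z\in T$ has the following property: for every basic set $N$ containing $z$, the corner of $z$ is a density point of $P_N$.

Let $z$ be such a route, with corner $p$, and let $a=p_{i-1}(z)-p$ and $b=p_j(z)-p$. These vectors are linearly independent. By density, every neighborhood of $z$ contains routes $z'\in T$ whose corner is $p+\alpha a-\beta b$, where $\alpha,\beta>0$ are arbitrarily small and $1/2\le\alpha/\beta\le2$. If the neighborhood is small, then the vector $b'$ of $s_j(z')$ is close to $b$. In that case
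\[
\alpha a-\beta b=\alpha'a-\beta'b'
\]
for some small $\alpha',\beta'>0$, which means that $s_i(z)$ crosses $s_j(z')$ at $p+\alpha'a$. Thus $s_i(z)$ is crossed. By Lemma~\ref{le:crossed}(a) it is perpendicular to $s_j(z')$ and so, letting $z'$ tend to $z$, to $s_j(z)$. By symmetry, $s_j(z)$ is crossed as well. The last statement follows from Lemma~\ref{le:crossed}(b).\qed
\end{proof}

\begin{lemma}\label{le:oneturn}
Almost every route has exactly one turn.
\end{lemma}
\begin{proof}
Suppose first that the routes without turns have positive measure. All non-null segments of such a route are parallel. Choose $I\subseteq\{1,\dots,5\}$ such that the set $E$ of routes that have no turn, and whose null segments are exactly those with index in $I$, has positive measure. Let $z$ be typical for $E$. Take an open neighborhood $N$ of $z$ so small that, among the routes in $N$, the segments with index outside $I$ are non-null and no two of them are perpendicular. Let $\alpha=\mu(N\cap E)>0$.

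For any $\varepsilon>0$, the routes of $N$ with $|s_i|<\varepsilon$ for all $i\in I$ form an open set that contains $N\cap E$. By {\bf m4}, for large $n$ at least $\alpha n^2/4$ edges have an arc in this set. Select one such arc per edge. By Lemma~\ref{le:cl}, these arcs have at least $\gamma(\alpha/4)^3n^4$ crossings. Each crossing involves a segment with index in $I$, and by Lemma~\ref{le:grid} such a segment has at most $\varepsilon^2n^2+1$ crossings. So there are at most $5n^2(\varepsilon^2n^2+1)$ crossings. Since $\alpha$ does not depend on $\varepsilon$, this is a contradiction for small $\varepsilon$.

Now consider the routes with at least two turns. By Lemma~\ref{le:turn}, in almost all of them the turns are $(2,3)$ and $(3,4)$, the segment $s_3$ is crossed, and every other non-null segment is perpendicular to $s_3$. The vector $t=p_3-p_2$ then belongs to a fixed countable set, by Lemma~\ref{le:crossed}, and it satisfies
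\[
p_1\cdot t=p_0\cdot t\qquad\text{and}\qquad p_0\cdot t=p_5\cdot t-|t|^2 .
\]
It suffices to show that, for a fixed $t\neq0$, these two equations hold for almost no route. Let $Q$ be the countable set of reals $\rho$ such that the line $\{p:p\cdot t=\rho\}$ has positive $\nu$-measure. If $p_0\cdot t\in Q$, then the first equation puts $p_1$ on one of countably many lines, which has probability zero by {\bf m3}. The event that $p_0\cdot t\notin Q$ and the second equation holds has probability zero for each fixed $p_5$, and hence probability zero by {\bf m2}.\qed
\end{proof}

The next lemma shows that a vertex cannot gather its edges within distance $o(n)$. Such a loss of scale is invisible in the limit, so its proof returns to the grid.

\begin{lemma}\label{le:arms}
For almost every route, $s_1$ and $s_5$ are not null.
\end{lemma}
\begin{proof}
By {\bf m1} it suffices to treat $s_1$. Suppose that $s_1$ is null with positive probability. By Lemmas~\ref{le:turn} and~\ref{le:oneturn}, almost every route has a turn formed by two crossed segments among $s_2,s_3,s_4$. Hence, for some $j\in\{2,3\}$, the following set $E$ has positive measure: the routes in $S$ for which $s_1,\dots,s_{j-1}$ are null, $s_j$ is not null, and $s_3$ is crossed if $j=3$.

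Let $z$ be typical for $E$. Rotate and translate the coordinates so that $s_j(z)$ runs from the origin to a point $(3\lambda,0)$ with $\lambda>0$. (The grid may no longer be axis-parallel, which does not matter below.) Take an open neighborhood $N$ of $z$ in which $p_0,\dots,p_{j-1}$ lie in $(-\lambda,\lambda)^2$, the point $p_j$ has $x>2\lambda$, and $s_j$ has slope in $(-1,1)$. If $j=3$, we also require that Lemma~\ref{le:crossed}(c) holds on $N$, with constant $c$. Let $\alpha=\mu(N\cap E)>0$, and let $\varepsilon>0$ be small in terms of $\alpha$, $\lambda$, and $c$.

By {\bf m4}, for large $n$ there is a set $F$ of at least $\alpha n^2/4$ arcs of $\Gamma_n$, from distinct edges, that lie in $N$ and whose first $j-1$ segments are shorter than $\varepsilon n$. We work in the unscaled drawing, and put $\Lambda=\lambda n$ and $R=2\varepsilon n$. For $e\in F$, let $\sigma(e)=s_j(e)$, let $q(e)=p_{j-1}(e)$ be the left end-point of $\sigma(e)$, and call the part of $e$ from $p_0$ to $q(e)$ its \emph{head}. Each head is shorter than $R$ and lies in $(-\Lambda,\Lambda)^2$. The points $q(e)$ are distinct grid points.

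No two segments $\sigma(e)$ are perpendicular, so they are pairwise disjoint. Each of them meets the lines $x=\Lambda$ and $x=2\Lambda$, at heights between $-4\Lambda$ and $4\Lambda$, and the two lines are met in the same order. Sort $F$ from bottom to top in this order, and cut it into \emph{groups} of $n$ consecutive arcs, leaving out fewer than $n$ arcs at the end. There are at least $\alpha n/5$ groups. The \emph{spread} of a group is the difference in height between its last and its first segment at $x=\Lambda$, plus the same difference at $x=2\Lambda$. The spreads add up to at most $16\lambda n$. Call a group \emph{thin} if its spread is at most $W=160\lambda/\alpha$. Then at least $\alpha n/10$ groups are thin.

By linear extrapolation, the lines supporting any two segments of a thin group are at vertical distance at most $3W$ for all $x\in[-\Lambda,\Lambda]$. So all points $q(e)$ of the group are within vertical distance $3W$ of one line, whose slope is in $(-1,1)$. Counting grid points in a rectangle, we obtain a constant $K$, depending only on $W$, such that the following holds with $M=K\varepsilon n$ when $n$ is large.

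\begin{itemize}
\item[$(\ast)$] In a thin group, at most $M$ of the points $q(e)$ have their $x$-coordinate in any given interval of length $2R$. In particular, at most $M$ arcs of the group start at the same vertex.
\end{itemize}

Call $f\in F$ \emph{inner} if, among the arcs of $F$ that start at the same vertex as $f$, at least $M+2$ precede $f$ and at least $M+2$ follow it. At most $2(M+3)n$ arcs of $F$ are not inner. Thus some thin group contains at most $20(M+3)/\alpha$ arcs that are not inner. As $\varepsilon$ is small, this group contains more than $M$ inner arcs. Let $e$ be an arc of the group with leftmost point $q(e)$. By $(\ast)$, the group contains an inner arc $f$ such that $q(f)$ is more than $2R$ to the right of $q(e)$. Let $w$ be the vertex at which $f$ starts. All heads that start at $w$ lie in the open vertical slab between $q(e)$ and the line $x=\Lambda$, and $\sigma(e)$ spans this slab.

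Since $f$ is inner, $(\ast)$ shows that at least two arcs starting at $w$ precede the whole group, and at least two follow it. The segments $\sigma(\cdot)$ are disjoint, so the heads of the former end below $\sigma(e)$, and the heads of the latter end above it. The vertex $w$ is not on $\sigma(e)$. Hence two heads starting at $w$ cross $\sigma(e)$. If $j=2$, these heads are two segments incident to $w$, which contradicts Lemma~\ref{le:grid}. If $j=3$, then $\sigma(e)$ is perpendicular to a segment shorter than $\varepsilon n$, so its primitive vector is shorter than $\varepsilon n$. For $\varepsilon<c$, this contradicts Lemma~\ref{le:crossed}(c).\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:structure}]
Arms are not crossed, by Lemma~\ref{le:crossed}(b). Condition {\bf c1} follows from Lemmas~\ref{le:turn} and~\ref{le:oneturn}, and {\bf c2} is Lemma~\ref{le:arms}. In almost every route, $s_1$ is parallel to the first segment of the only turn, and that segment is crossed. So {\bf c3} follows from the last statement of Lemma~\ref{le:crossed}.\qed
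\end{proof}

\section{Lower Bound}\label{se:lower}

We keep the notation and the assumption of Section~\ref{se:limit}. We show that many vertices of the limit drawing are corners of nested L-shapes, and that the routes between them must cross an arm.

For a route $z$ with non-null $s_1$, let $d(z)$ be the direction of $s_1(z)$. For $d\in D$, define the measure $\nu_d(B)=\mu\{z: p_0\in B,\ d(z)=d\}$. By Theorem~\ref{th:structure}, we have $\sum_{d\in D}\nu_d=\nu$. Let $U_d$ be the set of points at which the density of $\nu_d$ with respect to $\nu$ is positive, and which are the origin of an arm with direction $d$. The second requirement holds $\nu_d$-almost everywhere. Hence:

\begin{itemize}
\item[{\bf u1.}] Almost every route $z$ has $p_0\in U_{d(z)}$.
\item[{\bf u2.}] A line parallel to $d$ meets $U_d$ in a set of $\nu$-measure zero.
\end{itemize}

\noindent For {\bf u2}, note that if $p_0$ is on such a line and $d(z)=d$, then $p_1$ is on the line too. So the line has $\nu_d$-measure zero by {\bf m3}, and the density of $\nu_d$ is positive on $U_d$.

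For $\lambda>0$, let $U_{d,\lambda}$ consist of the points of $U_d$ that are the origin of an arm with direction $d$ and length at least $\lambda$. Thus $U_d$ is the union of the sets $U_{d,1/i}$ over all positive integers $i$.

\begin{lemma}\label{le:nested}
Let $d,d'\in D$ be distinct and let $\lambda>0$. There is $\delta>0$ with the following property. If $u,u'\in U_{d,\lambda}\cap U_{d',\lambda}$, $0<|u'-u|<\delta$, and $u'-u$ is parallel to neither $d$ nor $d'$, then $d$ and $d'$ point to opposite sides of the line through $u$ and $u'$.
\end{lemma}
\begin{proof}
This is trivial if $d'=-d$. Otherwise write $u'-u=\alpha d+\beta d'$, where $\alpha,\beta\ne0$. Choose $\delta$ so that $|u'-u|<\delta$ implies $|\alpha|,|\beta|<\lambda$. If $d$ and $d'$ point to the same side of the line, then $\alpha$ and $\beta$ have opposite signs. Exchanging $u$ and $u'$ if necessary, let $\alpha>0>\beta$. Then $u+\alpha d=u'+|\beta|d'$, so an arm at $u$ crosses an arm at $u'$. This contradicts Theorem~\ref{th:structure}.\qed
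\end{proof}

\begin{lemma}\label{le:triod}
With respect to $\nu$, almost every point belongs to exactly one or exactly two of the sets $U_d$.
\end{lemma}
\begin{proof}
By {\bf u1}, almost every point belongs to at least one of them. Suppose that the points in at least three of them have positive measure. As $D$ is countable, there are distinct $d_1,d_2,d_3\in D$ and $\lambda>0$ such that $U_{d_1,\lambda}\cap U_{d_2,\lambda}\cap U_{d_3,\lambda}$ has positive measure. By {\bf u2}, this set contains arbitrarily close points $u\neq u'$ such that $u'-u$ is parallel to none of the three directions. Two of the three directions point to the same side of the line through $u$ and $u'$, which contradicts Lemma~\ref{le:nested}.\qed
\end{proof}

We can now derive the contradiction, and with it the second part of Theorem~\ref{th:main}.

\begin{theorem}\label{th:lower}
For every constant $C$, there are only finitely many $n$ such that $K_n$ has a RAC drawing with at most four bends per edge and area at most $Cn^2$.
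\end{theorem}
\begin{proof}
Assume the contrary, so that the results above apply. By Lemma~\ref{le:triod} and the countability of $D$, there are a set $\Delta\subseteq D$ of one or two directions, a number $\lambda>0$, and a set $X$ with $\nu(X)>0$, such that every point of $X$ lies in $U_{d,\lambda}$ for all $d\in\Delta$ and in no set $U_d$ with $d\notin\Delta$. Intersecting $X$ with a suitable disc, we may assume that its diameter is less than $\lambda$ and, if $|\Delta|=2$, less than the value $\delta$ of Lemma~\ref{le:nested}.

By {\bf m2}, the routes with both ends in $X$ have positive measure. For almost every such route, the directions in which $s_1$ leaves $p_0$ and $s_5$ leaves $p_5$ belong to $\Delta$, by {\bf u1} and {\bf m1}. They are perpendicular, by {\bf c1} and {\bf c2}. So $\Delta$ consists of two perpendicular directions, and we choose coordinates in which they point to the right and upward. Each point of $X$ is thus the corner of an L-shape whose two arms have length at least $\lambda$.

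By {\bf u2}, every horizontal or vertical line meets $X$ in a set of measure zero. By Lemma~\ref{le:nested}, any two points of $X$ that are not on such a line span a line of positive slope; that is, the L-shapes are nested. The $x$-coordinate has no atoms on $X$. Hence, for almost every pair $(u,v)\in X\times X$, the points of $X$ whose $x$-coordinate is strictly between those of $u$ and $v$ have positive measure. By the nesting, almost all of these points are in the interior of the axis-parallel box with opposite corners $u$ and $v$.

By {\bf m2}, we can therefore pick a route $z\in S$ with ends $u=p_0$ and $v=p_5$ in $X$ that has all of the following properties. It satisfies {\bf c1} and {\bf c2}; the directions of its two end segments are those of $\Delta$; one of $u,v$ is the lower left corner of their box and the other is the upper right corner; and the interior of the box meets $X$ in a set of positive measure. Reversing $z$ if necessary, let $s_1$ be horizontal and $s_5$ vertical. Since $z$ has only one turn, its segments before the turn lie on the horizontal line through $u$, and those after the turn lie on the vertical line through $v$. So they cover the horizontal side of the box at $u$ and the vertical side of the box at $v$.

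Choose $w\in X$ in the interior of the box, and not on a horizontal or vertical line through any of $p_0,\dots,p_5$. Both sides of the box are shorter than $\lambda$. If $u$ is the upper right corner, then $z$ covers the top side, and one of its segments crosses the upward arm at $w$. If $u$ is the lower left corner, then $z$ covers the right side, and one of its segments crosses the rightward arm at $w$. Both cases contradict Theorem~\ref{th:structure}.\qed
\end{proof}

\section{Final Remarks and Open Problems}\label{se:final}

We have shown that five is the smallest number of bends per edge for which all graphs have RAC drawings of quadratic area. The two halves of the proof explain the role of the fifth bend. With four bends, an edge between two nested L-shapes makes a single large-scale turn, and so it has to cut through the L-shapes in between. With five bends it can make three such turns and go around all of them. This also agrees with the three-bend drawings of $p$-partite graphs in~\cite{FK20}: our contradiction comes from the edges inside an arbitrarily small set $X$, and such edges are missing if $X$ lies in one part.

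Several questions remain. First, Theorem~\ref{th:lower} is proved by compactness and gives no growth rate. The optimal area of $K_n$ with three or with four bends per edge is $\omega(n^2)$, and it is $O(n^3)$ by~\cite{FK20}; what is its order of magnitude? Second, two edges in our drawings may cross more than once. How many bends, if any number suffices, are needed for quadratic area when any two edges may share at most one point? Finally, for graphs with $m=o(n^2)$ edges, what is the optimal area with five bends as a function of both $n$ and $m$?

\end{document}
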